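\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{THEOREM}{Theorem}
\newtheorem{COROLLARY}[THEOREM]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\proofstep}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\CalA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\numberwithin{equation}{section}

\title[Three unknowns and many parameters]{Diophantine equations in three unknowns over number rings,\\ and lower bounds for universal pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker, Matiyasevich and Robinson conjectured that Hilbert's Tenth Problem is undecidable for equations in three positive integer unknowns. We prove an $S$-integral analogue over every totally real cyclic field of large degree. The three unknowns are totally positive algebraic integers, except that one may have a power of a fixed inert prime in its denominator. We show that every set of natural numbers which is Diophantine over $\Q$ is represented by such an equation. By the recent theorem that $\Z$ is Diophantine over $\Q$, this includes every recursively enumerable set. The undecidability arises on the surface $\mathbb A^1\times\mathbb G_m$.

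We also answer a question of Bayer, David, Ha{\ss}ler, Matiyasevich and Schleicher: no universal pair $(\nu,\delta)$ over $\N$ or $\Z$ works for every number $n$ of parameters. The least possible value of $\nu+\delta$ has order $\log n$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\addtocounter{section}{-1}

\section{Introduction}

We study two limits on the complexity of Diophantine representations:
\begin{itemize}
\item[$\triangleright$] how few unknowns suffice for undecidability; and
\item[$\triangleright$] whether one bound on unknowns and degree can serve all numbers of parameters.
\end{itemize}

\subsection{Equations with Few Unknowns}

By the theorem of Davis, Putnam, Robinson and Matiyasevich (DPRM), the Diophantine sets are exactly the recursively enumerable sets \cite{DPR,Mat}. Hence Hilbert's Tenth Problem (H10) is undecidable. Matiyasevich and Robinson showed that $13$ unknowns in $\N$ suffice \cite{MR}, and Matiyasevich lowered this to $9$ \cite{Jones}. Over $\Z$, Sun obtained $11$ \cite{Sun11} and later $9$ \cite{Sun9}. Sun and Xie have since reached $5$, as reported in \cite{Sun27}.

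The conjecture of Baker, Matiyasevich and Robinson is that three positive integer unknowns suffice for undecidability; see \cite{MR,Sun11}. Geometrically, it says that there is no algorithm for the existence of integral points on affine surfaces subject to real inequalities. This question makes sense for $S$-integral points over any number field, with inequalities allowed at the places in $S$. We answer it for totally real cyclic fields of large degree, with one finite place in $S$.

\subsection{Statement of Results}

\begin{definition}[Admissible field and prime]
A pair $(K,p)$ is \emph{admissible} if $K$ is a totally real cyclic extension of $\Q$ and $p$ is an odd prime that is inert in $K$. We write $\OO$ for the ring of integers of $K$. The sets of totally positive elements of $\OO$ and $\OO[1/p]$ are denoted by $\OO^+$ and $\OO[1/p]^+$.
\end{definition}

For example, take $K=\Q(\cos(2\pi/q))$ for a prime $q\ge5$, and let $p$ be an odd prime that is a primitive root modulo $q$.

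\begin{definition}[Diophantine over $\Q$]
A set $\CalA\subseteq\N$ is \emph{Diophantine over $\Q$} if there is a polynomial $F$ with integer coefficients such that, for $a\in\N$, the equation $F(a,\mathbf u)=0$ has a rational solution exactly when $a\in\CalA$.
\end{definition}

\begin{THEOREM}[Three unknowns]\label{thm:three}
Let $\CalA\subseteq\N$ be Diophantine over $\Q$. There is a number $g_0$ such that, for every admissible $(K,p)$ with $[K:\Q]\ge g_0$, some polynomial $P\in\Z[a,x,y,z]$ satisfies
\begin{equation}\label{eq:three}
a\in\CalA\iff\exists\,x\in\OO[1/p]^+\ \exists\,y,z\in\OO^+\colon P(a,x,y,z)=0
\end{equation}
for all $a\in\N$.
\end{THEOREM}

To apply Theorem~\ref{thm:three} to all recursively enumerable sets, we use the following result of Sun \cite[Theorem~1.1]{SunQ}. It builds on OpenAI's negative solution of H10 over $\Q$ \cite{OAI}.
\begin{equation}\label{eq:ZinQ}
\text{The subset $\Z$ of $\Q$ is existentially definable in the field $\Q$.}
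\end{equation}
Both works are recent preprints, and we take \eqref{eq:ZinQ} as given. It is used only in the two corollaries below.

\begin{COROLLARY}[A universal pair with three unknowns]\label{cor:universal}
There is an absolute constant $g_0$ with the following property. For every admissible $(K,p)$ with $[K:\Q]\ge g_0$ there is a $\delta$ such that every recursively enumerable $\CalA\subseteq\N$ has a representation \eqref{eq:three} of degree at most $\delta$.
\end{COROLLARY}

Our second result is about ordinary unknowns in $\N$ or $\Z$.

\begin{definition}[Universal pair for $n$ parameters]
A pair $(\nu,\delta)$ is \emph{$n$-universal} over $\N$ (resp.\ $\Z$) if every recursively enumerable subset of $\N^n$ is represented by an integer polynomial with at most $\nu$ unknowns in $\N$ (resp.\ $\Z$) and total degree at most $\delta$. The degree counts parameters as well as unknowns.
\end{definition}

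Bayer, David, Ha{\ss}ler, Matiyasevich and Schleicher found explicit $1$-universal pairs $(11,\delta)$ over $\Z$. They ask whether some pair is $n$-universal for all $n$ \cite[Section~6]{BDHMS}. The answer is no.

\begin{THEOREM}[Many parameters]\label{thm:parameters}
The following hold over both $\N$ and $\Z$.
\begin{enumerate}
\item If $(\nu,\delta)$ is $n$-universal, then $n\le\binom{\nu+\delta}{\nu+1}$.
\item There are absolute constants $\nu_0,\delta_0$ such that $(\nu_0+k,\delta_0+2\ell)$ is $n$-universal whenever $k,\ell\ge1$ and $n\le\binom{k+\ell}{k}$.
\end{enumerate}
In particular, the minimum of $\nu+\delta$ over all $n$-universal pairs has order $\log n$.
\end{THEOREM}

\subsection{Consequences for Hilbert's 10th Problem}

\begin{COROLLARY}[Undecidability in dimension two]\label{cor:H10}
Fix an admissible $(K,p)$ of sufficiently large degree. Neither of the following problems is decidable, even for polynomials of a suitably bounded degree.
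\begin{enumerate}
\item Given $P\in\Z[x,y,z]$, does it have a zero in $\OO[1/p]^+\times\OO^+\times\OO^+$?
\item Given finitely many inequalities between absolute values of polynomials over $K$, at the real places and at $p$, does some $\OO[1/p]$-point of the surface $\mathbb A^1\times\mathbb G_m$ satisfy them?
\end{enumerate}
\end{COROLLARY}

This does not prove the conjecture of Baker, Matiyasevich and Robinson itself, and it does not lower the number of unknowns over $\Z$. The proof needs both the large degree of $K$ and the denominator allowed in $x$.

\subsection{Outline of the Argument}

In Section~\ref{sec:coding} we store all unknowns of an equation in one element $u\in K$. The equation becomes the vanishing of several traces of polynomials in $u$. A trace is not a polynomial function over $K$, so the task is to test such conditions with very few unknowns.

Section~\ref{sec:congruence} merges the traces into one $p$-adic trace. If $s=1/u$ lies in $\OO[1/p]$ and is small at the real places, then the height of $u$ is controlled by its $p$-adic valuation. The merged trace therefore vanishes as soon as it is divisible by a fixed power of $u$.

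Section~\ref{sec:units} contains the main step. The $p$-adic logarithms of units have trace zero, and they are dense near the origin in the hyperplane of trace zero. So we can test for a vanishing trace by asking for a single unit close to a prescribed $p$-adic number.

In Section~\ref{sec:combining} a third unknown combines all conditions into one equation. Section~\ref{sec:pairs} deduces the corollaries and proves Theorem~\ref{thm:parameters}, which is independent of the rest.

\subsection{Related Work}

Over rings of integers, small numbers of unknowns have mainly been studied for quadratic fields. Zhang \cite{Zhang} obtained $13$ unknowns there, improving results of Matiyasevich--Sun, Ding--Li and Sun. His transfer theorem adds three unknowns to any representation over $\Z$, so with the result of Sun and Xie it gives eight.

Several of our ingredients are borrowed. Lemma~\ref{lem:trace} adapts the coefficient coding of \cite{MR,Jones,Sun11}, as presented in \cite[Section~1]{BDHMS}, with a field generator in place of a large base. Turning a congruence into an equality by bounding all conjugates is standard in work on H10 over number rings since Denef \cite{Denef}. Lemma~\ref{lem:gap} is a $p$-adic Liouville inequality. The idea of spending one unknown on several conditions is due to Matiyasevich and Robinson \cite{MR}. We also use theorems of Poonen \cite{Poonen} and Brumer \cite{Brumer}, stated where they are needed. What appears to be new is the use of one unit to test arbitrarily many trace equations.

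\subsection{Notation}

We have $0\in\N$. For admissible $(K,p)$ put $g=[K:\Q]$, and let $\sigma$ run over the real embeddings of $K$. Since $p$ is inert, $K_p=K\otimes\Q_p$ is an unramified field extension of $\Q_p$. Its ring of integers is $\OO_p$, and its valuation $v$ is normalized by $v(p)=1$. The trace $\Tr$ and norm $\Nm$ of $K_p/\Q_p$ restrict to those of $K/\Q$, and $v(\Tr t)\ge v(t)$ for all $t\in K_p$. As $p$ is odd, $\log$ and $\exp$ are mutually inverse isometric isomorphisms between $1+p\OO_p$ and $p\OO_p$.

For a multi-index $\mu$ we write $|\mu|=\sum\mu_i$ and $\mu!=\prod\mu_i!$.

\section{Encoding Rational Solutions by Traces}\label{sec:coding}

Fix a set $\CalA$ that is Diophantine over $\Q$. Our code will be determined only up to a rational factor, so we first need a homogeneous equation with no extra solutions at infinity. Poonen proved the following \cite[Theorem~1.3]{Poonen}: if $V$ is an open subvariety of a projective variety $X$ over $\Q$, then there are a projective variety $Y$ and a morphism $\pi\colon Y\to X$ over $\Q$ with $\pi(Y(\Q))=V(\Q)$. Varieties need not be irreducible here.

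\begin{lemma}[A homogeneous representation]\label{lem:form}
There is a form $H(a,\mathbf w)=\sum_{|\mu|=d}H_\mu(a)\mathbf w^\mu$ of degree $d\ge2$ in $\mathbf w=(w_0,\dots,w_{m-1})$, with $H_\mu\in\Z[a]$, such that all $a\in\N$ satisfy
\[
a\in\CalA\iff\exists\,\mathbf w\in\Q^m\setminus\{0\}\colon H(a,\mathbf w)=0.
\]
\end{lemma}

\begin{proof}
Let $V\subseteq\mathbb A^{\nu+1}$ be the zero set of a polynomial $F(a,u_1,\dots,u_\nu)$ defining $\CalA$. Let $X$ be its closure in $\PP^{\nu+1}$, with coordinates chosen so that $a=X_1/X_0$. Take $Y\subseteq\PP^r$ and $\pi$ from Poonen's theorem.

The graph of $\pi$ is closed in $\PP^r\times\PP^{\nu+1}$. It is therefore cut out by finitely many integral forms in the Segre coordinates $w_{ij}=Y_iX_j$. Add the linear forms $w_{i1}-aw_{i0}$ for all $i$. This system has a nonzero rational solution exactly when some point of $\pi(Y(\Q))=V(\Q)$ satisfies $X_1=aX_0$, that is, when $a\in\CalA$. Raise the forms to even powers of a common degree and add them.
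\end{proof}

Put $g_0=(d+1)^m$, and fix an admissible $(K,p)$ with $g\ge g_0$. Choose $\theta\in\OO$ with $K=\Q(\theta)$. Scaling the dual basis of $1,\theta,\dots,\theta^{g-1}$ gives $b_0,\dots,b_{g-1}\in\OO$ and an integer $D>0$ such that, for $0\le i,j<g$,
\begin{equation}\label{eq:dual}
\Tr(b_j\theta^i)=\begin{cases}D&\text{if }i=j,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{definition}[Positions and coefficients]
Let $n_i=(d+1)^i$ for $0\le i<m$, and put $\mathbf n=(n_0,\dots,n_{m-1})$. Define
\[
J=\{0,\dots,g-1\}\setminus\{n_0,\dots,n_{m-1}\},\qquad
\alpha(a)=\sum_{|\mu|=d}\mu!\,H_\mu(a)\,b_{\mu\cdot\mathbf n}\in\OO[a].
\]
\end{definition}

For $|\mu|=d$, the entries of $\mu$ are the digits of $\mu\cdot\mathbf n$ in base $d+1$. So these indices are distinct and less than $g$.

\begin{lemma}[Trace coding]\label{lem:trace}
A number $a\in\N$ lies in $\CalA$ if and only if some $u\in K^\times$ satisfies
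\begin{equation}\label{eq:traces}
\Tr(\alpha(a)u^d)=0\qquad\text{and}\qquad\Tr(b_ju)=0\quad\text{for all }j\in J.
\end{equation}
The solutions of \eqref{eq:traces} are stable under multiplication by $\Q^\times$.
\end{lemma}

\begin{proof}
By \eqref{eq:dual}, the linear conditions say that $u=\sum_iw_i\theta^{n_i}$ for some $\mathbf w\in\Q^m$, and $u\ne0$ means $\mathbf w\ne0$. For such $u$ we have
\[
u^d=\sum_{|\mu|=d}\frac{d!}{\mu!}\,\mathbf w^\mu\theta^{\mu\cdot\mathbf n},
\qquad\text{hence}\qquad
\Tr(\alpha(a)u^d)=D\,d!\,H(a,\mathbf w).
\]
Now apply Lemma~\ref{lem:form}. The last assertion holds because $\Tr$ is $\Q$-linear.
\end{proof}

\section{From Many Traces to One Congruence}\label{sec:congruence}

We will take a linear combination of the traces in \eqref{eq:traces}. Its coefficients must lie in $\Q_p$, so that they can be moved inside the trace. They must also be algebraic and linearly independent over $\Q$.

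\begin{lemma}[An auxiliary polynomial]\label{lem:f}
There is a monic irreducible $f\in\Z[T]$ of degree $g+1$ that has $g+1$ distinct roots in $\Z_p$.
\end{lemma}

\begin{proof}
By the Chinese Remainder Theorem, choose a monic $f$ of degree $g+1$ with
\[
f\equiv T^{g+1}+2\pmod4,\qquad f\equiv T(T-1)\cdots(T-g)\pmod{p^k}.
\]
It is irreducible by Eisenstein's criterion. For $k>2v(g!)$, Hensel's lemma gives roots $\lambda_0,\dots,\lambda_g\in\Z_p$ with $v(\lambda_i-i)>v(g!)$, and these are distinct.
\end{proof}

Fix such an $f$, and let $\Lambda\subset\Z_p$ be its set of roots.

\begin{definition}[The merged trace]
For $a\in\N$, $\lambda\in\Lambda$ and $u\in K$ put
\begin{align*}
h_\lambda(t)&=\alpha(a)\,t^d+\Big(\sum_{j\in J}\lambda^{j+1}b_j\Big)t\ \in\OO_p[t],\\
\tau_u(T)&=\Tr(\alpha(a)u^d)+\sum_{j\in J}\Tr(b_ju)\,T^{j+1}\ \in\Q[T].
\end{align*}
\end{definition}

We suppress the dependence on $a$. The polynomial $\tau_u$ has degree at most $g$, and it is zero exactly when \eqref{eq:traces} holds. Since the trace is $\Q_p$-linear,
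\begin{equation}\label{eq:merged}
\Tr h_\lambda(u)=\tau_u(\lambda).
\end{equation}

\begin{definition}[Constants]\label{def:constants}
Put
\[
L=(g+1)(gd+1),\qquad E=(g+1)(L+1),\qquad c=p\cdot E!\,.
\]
Let $C$ be the maximum of $\sum_{i=0}^g|\rho|^i$ over the complex roots $\rho$ of $f$. Let $A(a)$ be the maximum of all $|\sigma\alpha(a)|$ and $|\sigma b_j|$. Choose $M\in\Z[a]$ such that all $a\in\N$ satisfy
\[
M(a)\equiv1\pmod p,\qquad M(a)\ge\max\{c,\ gCA(a)\}.
\]
\end{definition}

Such an $M$ exists because $A(a)$ grows at most polynomially.

\begin{lemma}[Gap principle]\label{lem:gap}
Let $a\in\N$ and $s\in\OO[1/p]$, and suppose that
\begin{equation}\label{eq:real}
0<|\sigma s|<1/M(a)\qquad\text{for all }\sigma.
\end{equation}
Put $e=-v(s)$ and $u=1/s$. Then:
\begin{enumerate}
\item $p^e>M(a)$, and in particular $e\ge v(c)\ge1$;
\item if $\tau_u\ne0$, then $v(\tau_u(\lambda))\le Le$ for every $\lambda\in\Lambda$.
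\end{enumerate}
\end{lemma}

\begin{proof}
The number $\xi=p^es$ is a nonzero element of $\OO$. Its norm $B$ satisfies $1\le|B|<(p^e/M(a))^g$. This proves (1).

All conjugates of $\xi$ have absolute value at most $p^e$. Hence $|B|\le p^{eg}$, and $Bu=p^eB/\xi$ is an element of $\OO$ whose conjugates have absolute value at most $p^{eg}$. The coefficients of $q=B^d\tau_u$ are $\Tr(\alpha(a)(Bu)^d)$, the numbers $B^{d-1}\Tr(b_jBu)$, and zeros. They are therefore integers of absolute value at most $gA(a)p^{egd}$. For each complex root $\rho$ of $f$, part (1) gives
\[
|q(\rho)|\le gCA(a)\,p^{egd}\le p^{e(gd+1)}.
\]

Suppose that $\tau_u\ne0$. As $f$ is irreducible and $\deg q<\deg f$, the resultant
\[
\operatorname{Res}(f,q)=\prod_\rho q(\rho)=\prod_{\lambda\in\Lambda}q(\lambda)
\]
is a nonzero integer. The first product bounds its absolute value by $p^{Le}$. All factors of the second product lie in $\Z_p$. So $v(\tau_u(\lambda))\le v(q(\lambda))\le Le$.
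\end{proof}

\section{From a Congruence to Approximation by Units}\label{sec:units}

\subsection{The $p$-adic Closure of the Units}

Let $U$ be the group of totally positive units of $\OO$ that are congruent to $1$ modulo $p$. It has finite index in $\OO^\times$, and so it has rank $g-1\ge1$. Brumer proved Leopoldt's conjecture for abelian extensions of $\Q$ \cite{Brumer}. In our situation his theorem states that $\log U$ spans a $\Q_p$-subspace of $K_p$ of dimension $g-1$.

\begin{lemma}[Units detect trace zero]\label{lem:units}
\leavevmode
\begin{enumerate}
\item Every $\eps\in U$ satisfies $\Tr\log\eps=0$.
\item There is an $e_0\ge1$ with the following property. If $t\in K_p$ has $\Tr t=0$ and $v(t)\ge e_0$, then every neighborhood of $\exp t$ contains infinitely many elements of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $\Tr\log\eps=\log\Nm(\eps)$ and $\Nm(\eps)=1$. The closure of $\log U$ is thus a $\Z_p$-submodule of the hyperplane $\ker\Tr$. By Brumer's theorem it has full rank there. It is therefore open in $\ker\Tr$ and has no isolated points. Applying $\exp$ gives (2).
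\end{proof}

\subsection{The Test Polynomial}

We want to say that a unit is close to $\exp(c\,h_\lambda(u))$ for some $\lambda$. Taking the product over $\Lambda$ removes the irrational coefficients $\lambda$, and truncating then gives a polynomial.

\begin{definition}[The polynomial $G$]
Expand the formal power series
\[
\prod_{\lambda\in\Lambda}\big(Y-\exp(c\,h_\lambda(t))\big)=\sum_{i\ge0}\Phi_i(a,Y)\,t^i,
\]
and put
\[
G(a,X,Y)=\sum_{i=0}^E\Phi_i(a,Y)\,X^{E-i}.
\]
\end{definition}

\begin{lemma}[Properties of $G$]\label{lem:G}
We have $G\in\OO[a,X,Y]$. Moreover, let $a\in\N$, $\eps\in\OO$ and $s\in K$ with $e=-v(s)\ge1$, and put $u=1/s$. Then
\begin{equation}\label{eq:G}
v\big(G(a,s,\eps)\big)\ge e\iff\sum_{\lambda\in\Lambda}v\big(\eps-\exp(c\,h_\lambda(u))\big)\ge(E+1)e.
\end{equation}
\end{lemma}

\begin{proof}
The number $c^j/j!$ lies in $\Z_p$ for all $j$, because $p\mid c$. It lies in $\Z$ for $j\le E$. Since $h_\lambda$ has no constant term, only the terms $(c\,h_\lambda)^j/j!$ with $j\le i$ contribute to $\Phi_i$. So every $\Phi_i$ lies in $\OO_p[a,Y]$. For $i\le E$, it is a symmetric polynomial in the roots of $f$ with coefficients in $\OO[a,Y]$, and hence lies in $\OO[a,Y]$.

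All the series involved have coefficients in $\OO_p$, and $v(u)=e>0$. We may therefore substitute $t=u$, which gives
\[
s^E\prod_{\lambda\in\Lambda}\big(\eps-\exp(c\,h_\lambda(u))\big)-G(a,s,\eps)=\sum_{i>E}\Phi_i(a,\eps)\,u^{i-E}.
\]
The right-hand side has valuation at least $e$, and $v(s^E)=-Ee$. This proves \eqref{eq:G}.
\end{proof}

\subsection{A Representation on a Surface}

\begin{theorem}[Surface Theorem]\label{thm:surface}
For $a\in\N$ the following are equivalent:
\begin{enumerate}
\item $a\in\CalA$;
\item there are $s\in\OO[1/p]$ satisfying \eqref{eq:real} and $\eps\in U$ such that
\[
v\big(G(a,s,\eps)\big)\ge-v(s).
\]
\end{enumerate}
If they hold, one can also arrange that $\eps\ne1$ and $v(\eps-1)\ge-v(s)$.
\end{theorem}

\begin{proof}
In both directions we write $e=-v(s)$ and $u=1/s$.

\proofstep{The implication $(1)\Rightarrow(2)$.}
By Lemma~\ref{lem:trace}, the system \eqref{eq:traces} has a solution $u_0\in K^\times$. After rational scaling we may assume that $1/u_0\in\OO$. Put $s=1/(p^ku_0)\in\OO[1/p]$. Take $k$ so large that \eqref{eq:real} holds and $e\ge e_0$. The element $u=p^ku_0$ still solves \eqref{eq:traces}, so $\tau_u=0$.

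Fix any $\lambda\in\Lambda$ and let $t=c\,h_\lambda(u)$. Then $v(t)\ge e\ge e_0$, and $\Tr t=0$ by \eqref{eq:merged}. Lemma~\ref{lem:units}(2) provides $\eps\in U\setminus\{1\}$ with
\[
v(\eps-\exp t)\ge(E+1)e.
\]
All other terms of the sum in \eqref{eq:G} are nonnegative, so $v(G(a,s,\eps))\ge e$. Finally, $v(\exp t-1)=v(t)\ge e$ gives $v(\eps-1)\ge e$.

\proofstep{The implication $(2)\Rightarrow(1)$.}
By Lemma~\ref{lem:gap}(1) we have $e\ge v(c)\ge1$, so Lemma~\ref{lem:G} applies. The sum in \eqref{eq:G} has $g+1$ terms and exceeds $Ee=(g+1)(L+1)e$. Hence some $\lambda\in\Lambda$ satisfies
\[
v\big(\eps-\exp(c\,h_\lambda(u))\big)>(L+1)e.
\]
Both numbers in this difference lie in $1+p\OO_p$, where $\log$ is an isometry. Therefore
\[
v\big(\log\eps-c\,h_\lambda(u)\big)>(L+1)e.
\]
Now take traces. By Lemma~\ref{lem:units}(1) and \eqref{eq:merged},
\[
v(\tau_u(\lambda))>(L+1)e-v(c)\ge Le.
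\]
Lemma~\ref{lem:gap}(2) forces $\tau_u=0$. So $u$ solves \eqref{eq:traces}, and $a\in\CalA$ by Lemma~\ref{lem:trace}.
\end{proof}

\section{Combining the Conditions}\label{sec:combining}

One more unknown $z$ will express all the conditions of Theorem~\ref{thm:surface}. Its positivity gives the real inequalities, and its integrality at $p$ gives the $p$-adic inequality. Its integrality at the other primes forces $\eps$ to be a unit.

\begin{definition}[The three-unknown equation]
With the abbreviations
\[
s=x-1,\qquad R=s^2\big(1-M(a)^2s^2\big),
\]
consider the equation
\begin{equation}\label{eq:main}
z\,y^{8g}=R\,\Big((y-1)^4+p\,y^{8g}\,G(a,s,y)^4\Big).
\end{equation}
Let $P_0\in\OO[a,x,y,z]$ be the difference of its two sides.
\end{definition}

Condition \eqref{eq:real} holds exactly when $R$ is totally positive. In that case $e=-v(s)\ge1$ by Lemma~\ref{lem:gap}, and since $p\nmid M(a)$ we have
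\begin{equation}\label{eq:R}
v(R)=-4e,\qquad0<\sigma R<1\quad\text{for all }\sigma.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We first prove \eqref{eq:three} with $P_0$ in place of $P$.

\proofstep{Forward direction.}
Let $a\in\CalA$. Take $s$ and $\eps$ from Theorem~\ref{thm:surface}, with $\eps\ne1$ and $v(\eps-1)\ge e$. Put $x=1+s\in\OO[1/p]^+$, $y=\eps\in\OO^+$ and
\[
z=R\,\big((\eps-1)^4\eps^{-8g}+p\,G(a,s,\eps)^4\big).
\]
Then \eqref{eq:main} holds. Since $\eps$ is a unit different from $1$, the number $z$ lies in $\OO[1/p]$ and is totally positive. The bracket has valuation at least $4e$, so $v(z)\ge0$ by \eqref{eq:R}. Thus $z\in\OO^+$.

\proofstep{Converse direction.}
Let $x\in\OO[1/p]^+$ and $y,z\in\OO^+$ satisfy \eqref{eq:main}. Under every $\sigma$ the left-hand side is positive and the bracket is nonnegative. So $R$ is totally positive, and \eqref{eq:real} and \eqref{eq:R} hold.

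The left-hand side lies in $\OO$, so the bracket has valuation at least $4e$. The valuations of its two summands, when finite, are congruent to $0$ and $1$ modulo $4$. They cannot cancel, and so each is at least $4e$. The first summand gives $v(y-1)\ge e$, and hence $v(y)=0$. The second then gives $4v(G(a,s,y))\ge4e-1$. Altogether,
\begin{equation}\label{eq:padic}
v(y-1)\ge e,\qquad v\big(G(a,s,y)\big)\ge e.
\end{equation}

It remains to show that $y$ is a unit. By \eqref{eq:main}, $y^{8g}$ divides $R(y-1)^4$ in $\OO[1/p]$. As $y$ and $y-1$ are coprime, it divides $R$. Since $v(y)=0$, it divides the nonzero algebraic integer $p^{4e}R$ in $\OO$. Taking norms and using \eqref{eq:R}, we get
\[
\Nm(y)^{8g}\le\Nm(p^{4e}R)<p^{4eg},\qquad\text{so}\qquad0<\Nm(y)<p^{e/2}.
\]
But \eqref{eq:padic} implies $\Nm(y)\equiv1\pmod{p^e}$. Hence $\Nm(y)=1$, and $y\in U$. Theorem~\ref{thm:surface} now shows that $a\in\CalA$.

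\proofstep{Rational coefficients.}
Let $P\in\Z[a,x,y,z]$ be the product of the conjugates of $P_0$ under $\operatorname{Gal}(K/\Q)$. The sets $\OO[1/p]^+$ and $\OO^+$ are Galois stable. So, for $a\in\N$, a conjugate of $P_0$ has a zero in these sets if and only if $P_0$ does. Thus $P$ satisfies \eqref{eq:three}.
\end{proof}

\section{Bounds for Universal Pairs}\label{sec:pairs}

\subsection{Proof of the Corollaries}

Let $\CalA_0,\CalA_1,\dots$ be an effective list of the recursively enumerable subsets of $\N$. The map $(i,a)\mapsto(i+a)^2+a$ is injective on $\N^2$, and
\[
\mathcal W=\{(i+a)^2+a: i\in\N,\ a\in\CalA_i\}
\]
is recursively enumerable. By DPRM and \eqref{eq:ZinQ}, it is Diophantine over $\Q$. Let $g_0$ and $P$ be given by Theorem~\ref{thm:three} for $\mathcal W$. For each $i$, the polynomial $P((i+a)^2+a,x,y,z)$ represents $\CalA_i$ and has degree at most $2\deg P$. This proves Corollary~\ref{cor:universal}.

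The set $\mathcal W$ is undecidable, which gives Corollary~\ref{cor:H10}(1). For part (2), apply Theorem~\ref{thm:surface} to $\mathcal W$. An element $\eps\in\OO[1/p]^\times$ lies in $U$ exactly when $|\eps-1|_p<1$ and $|\sigma\eps-1|<|\sigma\eps+1|$ for all $\sigma$. The other conditions of that theorem are \eqref{eq:real} and $|s\,G(a,s,\eps)|_p\le1$. All of them have the required form. \qed

\subsection{Proof of Theorem~\ref{thm:parameters}}

\proofstep{The lower bound.}
Write a polynomial with $n$ parameters, $\nu$ unknowns and degree at most $\delta$ as
\[
P(\mathbf a,\mathbf z)=\sum_{|\mu|\le\delta}p_\mu(\mathbf a)\,\mathbf z^\mu,\qquad\deg p_\mu\le\delta-|\mu|.
\]
The box $[T,2T)^n$ contains $T^n$ integer points. On them, $p_\mu$ takes $O_P(T^{\delta-|\mu|})$ values. So only $O_P(T^\Delta)$ different polynomials $P(\mathbf a,\cdot)$ occur, where
\[
\Delta=\sum_{|\mu|\le\delta}(\delta-|\mu|)
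=\#\{(\mu,j)\in\N^{\nu+1}:|\mu|+j\le\delta-1\}
=\binom{\nu+\delta}{\nu+1}.
\]
Suppose that $n>\Delta$. For every large $T$, the box then contains points $\mathbf a\ne\mathbf a'$ with $P(\mathbf a,\cdot)=P(\mathbf a',\cdot)$.

List all integer polynomials of this shape effectively as $P_1,P_2,\dots$. For each $P_i$ in turn, search for such a pair $\mathbf a_i\ne\mathbf a_i'$ whose coordinates all exceed every coordinate chosen before. The set $\CalA=\{\mathbf a_1,\mathbf a_2,\dots\}$ is decidable, since it is enumerated in increasing order. It contains $\mathbf a_i$ but not $\mathbf a_i'$, while $P_i$ gives the same equation at both points. So no $P_i$ represents $\CalA$, whatever the range of the unknowns. This proves (1).

\proofstep{The upper bound.}
Fix a $1$-universal pair $(\nu_1,\delta_1)$; see \cite{Jones} for $\N$ and \cite{BDHMS} for $\Z$. Let $\CalA\subseteq\N^n$ be recursively enumerable. As $n\le\binom{k+\ell}{k}$, we can index the parameters as $a_\mu$ by distinct $\mu\in\N^k$ with $|\mu|\le\ell$. Introduce unknowns $\mathbf x=(x_1,\dots,x_k)$, $r$ and $t$, subject to
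\begin{equation}\label{eq:pack}
\begin{gathered}
x_1=2+\sum_\mu a_\mu,\qquad x_{i+1}=x_i^{\ell+1}\quad(1\le i<k),\\
r=\sum_\mu a_\mu\mathbf x^\mu,\qquad t=(x_1+r)^2+r.
\end{gathered}
\end{equation}
For each $\mathbf a\in\N^n$ this system has exactly one integer solution, and its entries are nonnegative.

The number $t$ determines $x_1$ and $r$. The $a_\mu$ are the digits of $r$ in base $x_1$ at the distinct positions $\sum_i\mu_i(\ell+1)^{i-1}$. So the computable map $\mathbf a\mapsto t$ is injective. The image of $\CalA$ is recursively enumerable, and hence is represented by some $Q(t,\mathbf z)$ with at most $\nu_1$ unknowns and degree at most $\delta_1$.

Add to $Q^2$ the squared differences of the two sides of each equation in \eqref{eq:pack}. The sum represents $\CalA$. It has at most $\nu_1+2+k$ unknowns and degree at most $2\max\{\delta_1,\ell+1\}$. This proves (2), with $\nu_0=\nu_1+2$ and $\delta_0=2\delta_1+2$.

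Finally, (1) gives $\nu+\delta\ge\log_2n$. Taking $k=\ell=\lceil\log_2n\rceil$ in (2) gives a pair with $\nu+\delta\le3\log_2n+O(1)$. \qed

\subsection{Outlook}

The denominator of $x$ ties the height of the code to its size at the single place $p$, which is what Lemma~\ref{lem:gap} needs. A substitute for that lemma might give undecidability with all three unknowns in $\OO^+$. The case $K=\Q$ needs a different idea, since the trace then carries no additional unknowns.

For a fixed number $\nu>\nu_0$ of unknowns, Theorem~\ref{thm:parameters} places the least $n$-universal degree between constant multiples of $n^{1/(\nu+1)}$ and $n^{1/(\nu-\nu_0)}$. The exact exponent remains open.

\begin{thebibliography}{BDHMS25}

\bibitem[BDHMS25]{BDHMS} J.~Bayer, M.~David, M.~Ha{\ss}ler, Yu.~Matiyasevich and D.~Schleicher, \emph{Diophantine equations over $\Z$: universal bounds and parallel formalization}, arXiv preprint, June 2025.

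\bibitem[Bru67]{Brumer} A.~Brumer, \emph{On the units of algebraic number fields}, Mathematika 14 (1967), 121--124.

\bibitem[DPR61]{DPR} M.~Davis, H.~Putnam and J.~Robinson, \emph{The decision problem for exponential Diophantine equations}, Ann. of Math. (2) 74 (1961), 425--436.

\bibitem[Den75]{Denef} J.~Denef, \emph{Hilbert's tenth problem for quadratic rings}, Proc. Amer. Math. Soc. 48 (1975), 214--220.

\bibitem[Jon82]{Jones} J.~P.~Jones, \emph{Universal Diophantine equation}, J. Symbolic Logic 47 (1982), 549--571.

\bibitem[Mat70]{Mat} Yu.~Matiyasevich, \emph{Enumerable sets are Diophantine}, Soviet Math. Dokl. 11 (1970), 354--357.

\bibitem[MR75]{MR} Yu.~Matiyasevich and J.~Robinson, \emph{Reduction of an arbitrary Diophantine equation to one in 13 unknowns}, Acta Arith. 27 (1975), 521--553.

\bibitem[OAI26]{OAI} OpenAI, \emph{Hilbert's tenth problem over the rational numbers}, preprint, 2026, github.com/openai/math.

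\bibitem[Poo09]{Poonen} B.~Poonen, \emph{Existence of rational points on smooth projective varieties}, J. Eur. Math. Soc. 11 (2009), 529--543.

\bibitem[Sun21]{Sun11} Z.-W.~Sun, \emph{Further results on Hilbert's Tenth Problem}, Sci. China Math. 64 (2021), 281--306.

\bibitem[Sun26a]{Sun9} Z.-W.~Sun, \emph{On Hilbert's tenth problem over the integers with few unknowns}, arXiv:2609.01594.

\bibitem[Sun26b]{Sun27} Z.-W.~Sun, \emph{27 unknowns for Hilbert's tenth problem over the rationals}, arXiv:2610.20691.

\bibitem[Sun26c]{SunQ} Z.-W.~Sun, \emph{$\Z$ is diophantine over $\Q$ with 26 unknowns}, arXiv:2611.14605.

\bibitem[Zha26]{Zhang} G.-R.~Zhang, \emph{13 unknowns over quadratic integer rings and Lucas congruences}, arXiv:2608.30389.

\end{thebibliography}

\end{document}
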